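\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}

\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title{The cover-decomposable convex bodies in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plane convex body is {\em cover-decomposable} if every sufficiently thick covering of the plane by its translates splits into two coverings. Convex polygons have this property, while Pach and P\'alv\"olgyi showed that the disk does not. We decide the question for all open plane convex bodies: $C$ is cover-decomposable if and only if some {\em finite} set of boundary points meets at least one of any two parallel supporting lines of $C$. In particular, the semidisk and the Reuleaux triangle are cover-decomposable. If $n$ boundary points suffice, then every $c(k+n)$-fold covering splits into $k$ coverings, where $c$ is an {\em absolute} constant. This order of magnitude is best possible, already for polygons with at most $n$ vertices. No bound independent of the shape was previously known even for quadrilaterals and $k=2$. The main tool is a coloring theorem for unions of ordered hypergraphs.
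\end{abstract}

\section{Introduction}

A family of sets is an {\em $m$-fold covering} of $X$ if each point of $X$ lies in $m$ or more of its members. It {\em splits into $k$ coverings} if it can be partitioned into $k$ parts, each of which covers $X$. In this paper, a {\em convex body} is a nonempty, bounded, {\em open} convex set in the plane. For a convex body $C$, let $m_k(C)$ be the least $m$ such that every $m$-fold covering of the plane by translates of $C$ splits into $k$ coverings, and let $m_k(C)=\infty$ if there is no such $m$. We call $C$ {\em cover-decomposable} if $m_2(C)<\infty$.

\smallskip

The subject goes back to Pach~\cite{P80}, who conjectured that all convex bodies are cover-decomposable. He proved this for centrally symmetric polygons~\cite{P86}. Tardos and T\'oth~\cite{TT07} settled the case of triangles, and P\'alv\"olgyi and T\'oth~\cite{PT10} that of arbitrary convex polygons. Extending work of Aloupis {\em et al.}~\cite{A10}, Gibson and Varadarajan~\cite{GV11} showed that $m_k(Q)\le b(Q)k$ for every convex polygon $Q$. The constants in~\cite{PT10,GV11} depend on the shape of $Q$, and not only on the number of its vertices.

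Pach and P\'alv\"olgyi~\cite{PP} refuted the conjecture. They proved that $m_2(C)=\infty$ for the disk and, more generally, whenever two parallel supporting lines touch $C$ at points of positive curvature. Later, Dam\'asdi and P\'alv\"olgyi~\cite{DP} found a weaker property that all convex bodies do share: any finite family of translates can be colored with {\em three} colors so that every point covered sufficiently often is covered by at least two colors. See~\cite{survey} for a recent survey.

These results leave open which convex bodies are cover-decomposable, and what the threshold depends on. Three specific questions were raised in~\cite{PP}.

\begin{problem}[Pach and P\'alv\"olgyi~\cite{PP}]\label{prob}
\mbox{}
\begin{enumerate}
\item[(a)] Is the semidisk cover-decomposable?
\item[(b)] Is $m_2(Q)$ bounded by a function of $n$, over all convex $n$-gons $Q$?
\item[(c)] Does $m_2(C)<\infty$ imply $m_k(C)<\infty$, or even $m_k(C)=O_C(k)$?
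\end{enumerate}
\end{problem}

Question (b) was open already for $n=4$; see also~\cite{PhD}. The journal version of~\cite{PP} claimed that a single suitably curved boundary point rules out cover-decomposability, which would answer (a) in the negative. That proof was withdrawn in a footnote of~\cite{DP}.

\smallskip

We call a set $F$ of boundary points of $C$ a {\em pivot set} if, of any two parallel supporting lines of $C$, at least one passes through a point of $F$. Let $\tau(C)$ be the minimum size of a pivot set, with $\tau(C)=\infty$ if there is no finite one. Our main result is the following characterization.

\begin{thm}\label{thm:main}
A convex body $C$ is cover-decomposable if and only if $\tau(C)<\infty$.
\end{thm}

The two corners of a semidisk form a pivot set, and so do the three corners of a Reuleaux triangle. Thus the answer to Problem~\ref{prob}(a) is yes, and even a strictly convex body can be cover-decomposable.\footnote{In~\cite{DP}, the negative result of~\cite{PP} is quoted with strict convexity near the two points of tangency in place of positive curvature. The Reuleaux triangle shows that corners must not be counted as points of tangency in that formulation.} On the other hand, if $C=-C$ and $F$ is a pivot set, then $F\cup(-F)$ meets every supporting line. Hence the only centrally symmetric cover-decomposable convex bodies are the polygons treated in~\cite{P86}.

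We prove the ``if'' part of Theorem~\ref{thm:main} in a quantitative form.

\begin{thm}\label{thm:upper}
There is an absolute constant $c$ such that, for every convex body $C$ with $\tau(C)<\infty$ and every positive integer $k$,
$$m_k(C)\le c\,(k+\tau(C)).$$
Moreover, every finite family of translates of $C$ can be partitioned into $k$ parts, each of which covers all points that lie in at least $c(k+\tau(C))$ members of the family.
\end{thm}

The vertices of a polygon form a pivot set, so Theorem~\ref{thm:upper} answers Problem~\ref{prob}(b) in the affirmative. Theorems~\ref{thm:main} and~\ref{thm:upper} together do the same for (c), in the case of plane convex bodies. The linear dependence on $\tau(C)$ cannot be improved.

\begin{thm}\label{thm:lower}
For every positive integer $m$, there is a centrally symmetric convex polygon $Q$ with at most $4m+2$ vertices such that $m_2(Q)>m$.
\end{thm}

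We always have $m_k(C)\ge k$: take $k-1$ translates containing the origin, together with all translates that miss it. Consequently, for $k\ge2$ and $n\ge3$, the maximum of $m_k(Q)$ over all convex polygons with at most $n$ vertices is $\Theta(k+n)$.

\bigskip

As usual since~\cite{P86}, we prove the positive result in its {\em dual} form.

\medskip
\noindent{\bf Theorem~\ref{thm:upper}'.} {\em There is an absolute constant $c$ with the following property. If $\tau(C)<\infty$, then every finite multiset $P$ of points in the plane can be colored with $k$ colors so that each translate of $C$ containing at least $c(k+\tau(C))$ points of $P$ contains all colors.}
\medskip

Since $p\in C+z$ is equivalent to $z\in -C+p$, and $\tau(-C)=\tau(C)$, this gives the second assertion of Theorem~\ref{thm:upper}. The first follows by compactness. Indeed, given an $m$-fold covering of the plane by open translates, choose for each closed square of the unit grid finitely many members that meet it and cover it $m$ times. For $m\ge c(k+\tau(C))$, the members chosen for any finite set of squares can be $k$-colored so that every color covers these squares. K\H{o}nig's lemma yields a coloring that works for all squares at once.

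\smallskip

The negative results come first. In Section~\ref{sec:ladder}, we introduce {\em ladders} and use them to build unsplittable coverings of finite sets. In Section~\ref{sec:plane}, these are extended to the whole plane. In Section~\ref{sec:find}, we construct ladders, proving the ``only if'' part of Theorem~\ref{thm:main}, and Theorem~\ref{thm:lower}. Section~\ref{sec:color} contains the main new ingredient, a purely combinatorial coloring theorem. We deduce Theorem~\ref{thm:upper}' from it in Section~\ref{sec:geom}, and close with some open problems in Section~\ref{sec:open}.

\numberwithin{thm}{section}
\section{Ladders and unsplittable coverings of finite sets}\label{sec:ladder}

The construction in this section is a variant of the one in~\cite{PP}, which realizes a hypergraph of P\'alv\"olgyi~\cite{P10} near two opposite boundary points. We isolate what it needs from the body, so that curvature plays no role.

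Put $t=(0,1)$. For a convex body $C$, let $C'=t-C$, and define
$$f(x)=\min\{y:(x,y)\in\cl C\},\qquad g(x)=\min\{y:(x,y)\in\cl{C'}\},$$
where the bar denotes closure and $\min\emptyset=+\infty$. We say that $C$ is {\em upright} if $f$ and $g$ are nonnegative, finite near $0$, equal to zero at $0$, and positive for all $x>0$. In this case, the origin is the rightmost of the lowest points of $\cl C$, and $t$ is the leftmost of its highest points.

Let $C$ be upright. By convexity, $f$ is nonincreasing for $x\le0$, nondecreasing for $x\ge 0$, and
\begin{equation}\label{eq:super}
f(x)+f(x')\le f(x+x')\qquad(x,x'\ge0).
\end{equation}
The same holds for $g$. Fix $0<\eta\le1/20$ such that $f,g\le1/10$ on $[-2\eta,2\eta]$. For $|x|\le\eta$, we have
$$(x,y)\in C\iff f(x)<y<1-g(-x).$$

A vector $(x,y)$ is {\em flat} if $x>0$ and $0<y<\min(f(x),g(x))$. If $v$ is flat, then neither $v$ nor $-v$ belongs to $\cl C\cup\cl{C'}$. We write $\|\cdot\|$ for the maximum norm.

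\begin{defi}
Let $u_1,v_1,\ldots,u_d,v_d$ be vectors, and put $\rho_i=\sum_{j>i}(\|u_j\|+\|v_j\|)$. These vectors form a {\em ladder of length $d$} if $\rho_0\le\eta$ and, whenever $1\le i\le d$ and $\|e\|\le\rho_i$,
\begin{equation}\label{eq:ladder}
u_i+e\in C,\qquad v_i+e\in C',\qquad u_i+v_i+e\ \mbox{ is flat}.
\end{equation}
\end{defi}

\begin{prop}\label{prop:ladder}
If an upright convex body $C$ has a ladder of length $2m-1$, then $m_2(C)>m$.
\end{prop}

The proof occupies this section and the next. Fix a ladder of length $d=2m-1$. To every word $a=a_1a_2\ldots$ of length at most $d$ over the alphabet $\{+,-\}$, including the empty word, assign the point
$$z_a=\sum_{i:\,a_i=+}u_i-\sum_{i:\,a_i=-}v_i.$$
Words of length exactly $d$ will be called {\em full}.

\begin{lem}\label{lem:words}
Let $w$ be a full word.
\begin{enumerate}
\item If $a$ is not an initial segment of $w$, then one of $\pm(z_w-z_a)$ is flat, and $\|z_w-z_a\|\le\eta$.
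\item If $a$ is not full, then $z_w\in C+z_a$ if and only if $w$ begins with $a{+}$, and $z_w+t\in C+z_a$ if and only if $w$ begins with $a{-}$.
\end{enumerate}
\end{lem}

\begin{proof}
Position $j$ contributes a vector of norm at most $\|u_j\|+\|v_j\|$ to $z_w-z_a$. Thus $\|z_w-z_a\|\le\rho_0$. If the two words first differ at position $i$, then $z_w-z_a=\pm(u_i+v_i+e)$ with $\|e\|\le\rho_i$. This proves part 1.

The two containments in part 2 are equivalent to $z_w-z_a\in C$ and $z_a-z_w\in C'$, respectively. They cannot both hold, as $C$ and $C'$ lie above the $x$-axis. By part 1, neither holds unless $a$ is an initial segment of $w$. Suppose that it is, and let its length be $i-1$. If $w_i=+$, then $z_w-z_a=u_i+e\in C$, and if $w_i=-$, then $z_a-z_w=v_i+e\in C'$, where again $\|e\|\le\rho_i$.
\end{proof}

Let $\cC_0=\{C+z_a: a\mbox{ is not full}\}$. Let $X$ consist of the points $z_w$ for all full words $w$ with at least $m$ plus signs, and the points $z_w+t$ for all full words $w$ with at least $m$ minus signs.

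\begin{claim}\label{cl:finite}
The family $\cC_0$ is an $m$-fold covering of $X$ that does not split into two coverings of $X$.
\end{claim}

\begin{proof}
It is an $m$-fold covering by Lemma~\ref{lem:words}. Color its members red and blue. Starting from the empty word, repeatedly append to the current word $a$ a plus sign if $C+z_a$ is red, and a minus sign if it is blue. We arrive at a full word $w$ such that $z_w$ lies only in red sets and $z_w+t$ lies only in blue sets. Since $d=2m-1$, one of these two points belongs to $X$.
\end{proof}

\section{Covering the rest of the plane -- Proof of Proposition~\ref{prop:ladder}}\label{sec:plane}

We have to cover the complement of $X$ without touching $X$. The corresponding step in~\cite{PP} assumes that $C$ has a unique highest and a unique lowest point. Our bodies may have horizontal sides, so we give a different argument.

\begin{lem}\label{lem:fill}
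Let $C$ be upright. Let $Z$ be a set of points $z_j=(x_j,y_j)$, $1\le j\le M$, such that $z_l-z_j$ is flat for all $j<l$, $x_{j+1}-x_j\le\eta$, and $|y_j|<1/10$. Put $X^*=Z\cup(Z+t)$. Then every point $z$ of the plane lies in a translate of $C$ whose closure is disjoint from $X^*\setminus\{z\}$.
\end{lem}

\begin{proof}
Let $z=(x,y)$. The reflection $p\mapsto t-p$ takes $C$ to $C'$ and $X^*$ to $(-Z)\cup(-Z+t)$, and the pair $C',-Z$ also satisfies the hypotheses. We may therefore assume that $y\le1/2$. If $y<-1/2$, take a translate that contains $z$ and lies below the line $y=-1/10$. From now on, $|y|\le1/2$.

Suppose first that $z\in Z$. By flatness, the closure of $C+z$ meets $X^*$ only in $z$ and $z+t$. Moving it slightly downwards, we get the required translate.

Now let $z\notin Z$. For small $\eps>0$, adding $z_M+(\eta,\eps)$ or $z_1-(\eta,\eps)$ to $Z$ preserves the hypotheses and the condition $z\notin Z$. After finitely many such steps, we have $x_j\le x\le x_{j+1}$ for some $j$. Write $z_{j+1}-z_j=(p,q)$. The continuous function $f(\xi+p)-f(\xi)$ is at most $0$ at $\xi=-p$, and equals $f(p)>q$ at $\xi=0$. Choose $\xi\in(-p,0)$ where its value is $q$, and set
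$$o=(o_x,o_y)=z_j-(\xi,f(\xi)),\qquad T=C+o.$$
The lower boundary of $T$ passes through $z_j$ and $z_{j+1}$, and
$$x_j<o_x<x_{j+1},\qquad -1/5<o_y\le y_j.$$

We claim that $\cl T$ contains no other point of $X^*$. For $l<j$, we have
$$y_l<y_j=o_y+f(x_j-o_x)\le o_y+f(x_l-o_x).$$
For $l>j+1$, flatness and (\ref{eq:super}) give
$$y_l<y_{j+1}+f(x_l-x_{j+1})=o_y+f(x_{j+1}-o_x)+f(x_l-x_{j+1})\le o_y+f(x_l-o_x).$$
In both cases, $z_l\notin\cl T$. Next, $z_l+t\in\cl T$ is equivalent to $o-z_l\in\cl{C'}$. For $l>j$, this fails because $o_y-y_l<0$. For $l=j$, it fails because $o_y-y_j\le0<g(o_x-x_j)$. For $l<j$, it fails because
$$o_y-y_l\le y_j-y_l<g(x_j-x_l)\le g(o_x-x_l).$$
This proves the claim.

Since $f(\xi)\ge f(0)<f(\xi+p)$, the function $f$ is not affine on $[\xi,\xi+p]$. Hence the open segment $z_jz_{j+1}$ lies strictly above the lower boundary of $T$. Over $[x_j,x_{j+1}]$, the upper boundary of $T$ has height at least $o_y+9/10>1/2$. So if $z$ lies on or above the segment $z_jz_{j+1}$, then $z\in T$, and it suffices to move $T$ slightly upwards.

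If $z$ lies below the segment, apply the same construction to $C'$, $-Z$ and $-z$, and reflect the resulting set in the origin. We obtain a translate of $C$ that contains $z$ and whose closure misses $Z$. It lies below the line $y=1/5$, so its closure misses $Z+t$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
By part 1 of Lemma~\ref{lem:words} and the bound $\|z_w\|\le\eta$, Lemma~\ref{lem:fill} applies to $Z=\{z_w:w\mbox{ is full}\}$, listed from left to right. As $X\subseteq X^*$, every point outside $X$ lies in a translate whose closure misses $X$, and therefore in infinitely many translates that miss $X$. Add to $\cC_0$ all translates of $C$ that miss $X$. The result is an $m$-fold covering of the plane, and by Claim~\ref{cl:finite} it does not split.
\end{proof}

\section{Finding ladders -- Proof of the lower bounds}\label{sec:find}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:main}]
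Let $\tau(C)=\infty$. Denote by $\ell(\theta)$ the supporting line with outer normal $(\cos\theta,\sin\theta)$. Call an interval $J$ of angles {\em tame} if some boundary point lies on all lines $\ell(\theta)$, $\theta\in J$, or on all lines $\ell(\theta+\pi)$, $\theta\in J$. If for every $\theta$ there were an $\eps>0$ such that both $[\theta-\eps,\theta]$ and $[\theta,\theta+\eps]$ are tame, then finitely many tame intervals would cover the circle, and $\tau(C)$ would be finite. So, after a rotation and possibly a reflection, we may assume that no interval $[-\pi/2,-\pi/2+\eps]$ is tame.

Apply an affine map $(x,y)\mapsto(x+\alpha y+\beta,\gamma y+\delta)$ with $\gamma>0$ that takes the rightmost lowest point of $\cl C$ to the origin and the leftmost highest point to $t$. It sends lines of small positive slope to lines of small positive slope, so our assumption is preserved. If the right derivative of $f$ at $0$ were positive or infinite, all lines of small nonnegative slope through the origin would support $C$, contrary to the assumption. The same applies to $g$ and the lines through $t$. Thus $C$ is upright, and
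$$\lim_{s\to0^+}f(s)/s=\lim_{s\to0^+}g(s)/s=0.$$

We claim that there are arbitrarily short vectors $u\in C$ and $v\in C'$ whose sum is flat. Take a small $x>0$ and assume, by symmetry, that $g(x)\le f(x)$. Since $g(x)>0$, we can choose $s\in(0,x)$ with $f(s)/s<g(x)/x$. By convexity,
$$f(s)+g(x-s)<\frac sx\,g(x)+\frac{x-s}x\,g(x)=\min(f(x),g(x)).$$
So $u=(s,f(s)+\eps)$ and $v=(x-s,g(x-s)+\eps)$ will do, if $\eps>0$ is small enough.

Now choose such pairs $(u_i,v_i)$ one after the other. Once the $i$th pair is chosen, fix $\delta_i>0$ such that (\ref{eq:ladder}) holds for $\|e\|\le\delta_i$. If we always make sure that
$$\|u_i\|+\|v_i\|\le2^{-i}\min(\eta,\delta_1,\ldots,\delta_{i-1}),$$
we obtain ladders of every length. By Proposition~\ref{prop:ladder}, $m_2(C)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d=2m-1$, $\eps_1=1/100$ and $\eps_{i+1}=\eps_i^2/100$. Let $Q$ be the interior of the convex hull of the $2d+4=4m+2$ points
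$$(0,0),\quad t,\quad(\pm\tfrac12,\tfrac12),\quad(\eps_i,\eps_i^2),\quad t-(\eps_i,\eps_i^2)\qquad(1\le i\le d).$$
Then $Q=t-Q$, so $f=g$. All these points lie on or above the parabola $y=x^2$. Hence $x^2\le f(x)\le|x|$ for $|x|\le1/2$, and $f(\eps_i)=\eps_i^2$. In particular, $Q$ is upright, and we may take $\eta=1/20$. By convexity, the slopes of $f$ on $[0,1/4]$ lie between $0$ and $2$.

Put $u_i=v_i=(\eps_i,\frac32\eps_i^2)$. Then $\rho_0\le0.03<\eta$, and $\rho_i\le3\eps_{i+1}=0.03\,\eps_i^2$ for $i\ge1$. Let $\|e\|\le\rho_i$. The point $u_i+e$ has height between $1.47\,\eps_i^2$ and $1.53\,\eps_i^2$, while the value of $f$ at its abscissa is at most $1.06\,\eps_i^2$. So it belongs to $Q$. The point $2u_i+e$ has positive coordinates and height at most $3.03\,\eps_i^2$, while the value of $f$ at its abscissa is at least $(1.9\,\eps_i)^2=3.61\,\eps_i^2$. So it is flat. We have found a ladder of length $2m-1$, and Proposition~\ref{prop:ladder} applies.
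\end{proof}

\section{Coloring unions of ordered hypergraphs}\label{sec:color}

Let $N\ge2$, and let $\cH_1,\ldots,\cH_N$ be hypergraphs on the same finite vertex set $P$. A set that occurs in several of them is regarded as several different edges. Suppose that to every unordered pair $i,j\in[N]=\{1,\ldots,N\}$, where $i=j$ is allowed, there belongs a linear order $<_{ij}$ of $P$. Suppose also that each pair is labeled either {\em aligned} or {\em opposite}, and that the pairs with $i=j$ are aligned. One should think of $<_{ij}$ as the left-to-right order. For an aligned pair, the edges of both hypergraphs are cut off by regions open upwards. For an opposite pair, one kind of region is open upwards and the other downwards.

For $X\subseteq P$, we call $p\in X$ {\em $i$-unskippable in $X$} if, for every $j$, each edge of $\cH_i$ that has points of $X$ on both sides of $p$ in the order $<_{ij}$ contains $p$.

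\begin{defi}\label{def:system}
The hypergraphs $\cH_1,\ldots,\cH_N$ form an {\em $r$-system} if we can assign to every edge at most $r$ points of $P$, called its {\em marks}, so that the following conditions hold.
\begin{enumerate}
\item[(A)] For every $X\subseteq P$, each edge of $\cH_i$ that meets $X$ contains a point that is $i$-unskippable in $X$.
\item[(B)] If $i,j$ are aligned, $A\in\cH_i$ and $B\in\cH_j$, then there are no points $a<_{ij}b<_{ij}c$ with $a,c\in A\setminus B$ and $b\in B\setminus A$.
\item[(C)] If $i,j$ are opposite, $A\in\cH_i$, $B\in\cH_j$, and $a<_{ij}b<_{ij}c$ are points with $b\in A\cap B$ and $a,c\notin A\cup B$, then the closed interval $[a,c]$ of $<_{ij}$ contains a mark of $A$ or of $B$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:system}
For every $N$, there is a constant $K(N)$ such that the vertices of any $r$-system $\cH_1,\ldots,\cH_N$ can be colored with $k$ colors so that every edge of size at least $K(N)(k+r)$ contains all colors.
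\end{thm}

Condition (B) is the {\em ABA-freeness} of Keszegh and P\'alv\"olgyi~\cite{KP}, who also introduced unskippable vertices. Our first lemma adapts their construction of shallow hitting sets, which in turn extends an idea of Smorodinsky and Yuditsky~\cite{SY}.

\begin{lem}\label{lem:hit}
In an $r$-system, let $X\subseteq P$ and $\cA\subseteq\cH_i$, and suppose that every member of $\cA$ has at least $\ell>0$ points in $X$. Then there is a set $S$ of points $i$-unskippable in $X$ that meets every member of $\cA$ and has the following properties.
\begin{enumerate}
\item For every $j$ and all points $p<_{ij}p'<_{ij}p''$ of $S$, at least $\ell$ points lie strictly between $p$ and $p''$.
\item If $i,j$ are aligned and $B\in\cH_j$, then $|B\cap S|\le2+2|B\cap X|/\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
By (A), the $i$-unskippable points meet all members of $\cA$. Let $S$ be a minimal subset of them that still does. For each $p\in S$, there is $W(p)\in\cA$ with $W(p)\cap S=\{p\}$.

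Let $p<_{ij}p'<_{ij}p''$ belong to $S$. The edge $W(p')$ contains $p'$ but misses the unskippable points $p$ and $p''$. Hence $W(p')\cap X$ lies strictly between $p$ and $p''$. This proves part 1.

For part 2, list $B\cap S$ as $p_1<_{ij}\cdots<_{ij}p_h$. For $1<a<h$, the set $W(p_a)\cap X$ lies strictly between $p_{a-1}$ and $p_{a+1}$, which belong to $B\setminus W(p_a)$. By (B), it is contained in $B$. No point lies in more than two of these open intervals, so $(h-2)\ell\le2|B\cap X|$.
\end{proof}

We also use a standard consequence of the Lov\'asz local lemma.

\begin{lem}[Erd\H{o}s and Lov\'asz~\cite{EL}]\label{lem:lll}
Let $N,h\ge2$. Suppose that each edge of a finite hypergraph has at least $h$ vertices and meets at most $N^{h-1}/(4(N-1)^h)$ other edges. Then the vertex set can be partitioned into $N$ classes, each of which meets every edge.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
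We divide the large edges into {\em sparse} and {\em dense} ones. The sparse edges will be served by hitting sets. As in~\cite{GV11}, these are drawn from a restricted set of points, and condition (C) will show that they use up only a small part of any large edge. The dense edges contain many short, well-filled intervals, and will be served by the local lemma.

Fix a multiple $s$ of $4$, depending only on $N$, such that
\begin{equation}\label{eq:s}
s\ge800N^2\qquad\mbox{and}\qquad81N^2s^4\le\frac{N^{s/4-1}}{4(N-1)^{s/4}}.
\end{equation}
Put $K(N)=6Ns^2$ and $L=K(N)(k+r)$. An edge is {\em heavy} if it has at least $L$ points. The {\em window} $I_{ij}(q)$ consists of all points of $P$ at most $s$ steps away from $q$ in the order $<_{ij}$. It has at most $2s+1\le3s$ elements.

Let $q\in A\in\cH_i$. We say that $q$ is
\begin{itemize}
\item {\em exceptional in $A$} if, for some $j$, the window $I_{ij}(q)$ contains a mark of $A$, or the first or last point of $<_{ij}$;
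\item {\em crowded in $A$} if $|A\cap I_{ij}(q)|\ge s/2$ for some $j$;
\item {\em free in $A$} if it is neither exceptional nor crowded in $A$.
\end{itemize}
The number of exceptional points in any edge is at most
\begin{equation}\label{eq:exc}
3Ns(r+2)\le L/s.
\end{equation}
A heavy edge is {\em sparse} if at least half of its points are free in it, and {\em dense} otherwise. Let $X_i$ be the set of points that are free in at least one edge of $\cH_i$.

\begin{claim}\label{cl:opp}
Let $i,j$ be opposite, $B\in\cH_j$ and $q\in B\cap X_i$. Then $q$ is exceptional in $B$, or $|B\cap I_{ij}(q)|\ge s/2$.
\end{claim}

\begin{proof}
Suppose not, and let $q$ be free in $A\in\cH_i$. The window $I_{ij}(q)$ has $s$ points on each side of $q$ and contains no mark of $A$ or $B$. Fewer than $s$ of its points belong to $A\cup B$. So it has a point outside $A\cup B$ on each side of $q$, which contradicts (C).
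\end{proof}

{\bf Step 1: the sparse edges.} The hypergraphs $\cH_1,\ldots,\cH_N$ take turns. Let $Z_i$ denote the set of points colored in turn $i$. At the beginning of this turn, set $X=X_i\setminus(Z_1\cup\cdots\cup Z_{i-1})$. Then perform the following {\em round} once for each of the $k$ colors.
\begin{quote}
Apply Lemma~\ref{lem:hit} to $X$ and the sparse edges of $\cH_i$, with $\ell=L/4$. Give the current color to the resulting set $S$. Delete from $X$ every point that is at most $2s$ steps away from a point of $S$ in at least one of the orders $<_{ij}$, $j\in[N]$.
\end{quote}
Steps are always counted in $P$. Points that are deleted but not colored remain available in later turns and in Step 2. Note that if $i,j$ are aligned and $B\in\cH_j$ is heavy, then in each round of turn $i$,
\begin{equation}\label{eq:round}
|B\cap S|\le2+8|B|/L\le10|B|/L.
\end{equation}

\begin{claim}\label{cl:loss}
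If turn $i$ has been completed, then $|B\cap Z_i|\le5|B|/s$ for every $j$ and every heavy edge $B\in\cH_j$.
\end{claim}

\begin{proof}
If $i,j$ are aligned, then (\ref{eq:round}) gives $|B\cap Z_i|\le10k|B|/L\le5|B|/s$.

Let $i,j$ be opposite. No point lies in three of the windows $I_{ij}(q)$, $q\in Z_i$. Indeed, their centers would be within $2s$ steps of one another. By the deletion rule, they would have been colored in the same round, contrary to part 1 of Lemma~\ref{lem:hit}, as $\ell\ge2s$. Hence at most $4|B|/s$ of these windows contain $s/2$ or more points of $B$. Since $Z_i\subseteq X_i$, Claim~\ref{cl:opp} and (\ref{eq:exc}) yield $|B\cap Z_i|\le L/s+4|B|/s\le5|B|/s$.
\end{proof}

\begin{claim}
All rounds can be carried out: throughout turn $i$, every sparse edge $A\in\cH_i$ has at least $L/4$ points in $X$.
\end{claim}

\begin{proof}
We use induction on the rounds. By Claim~\ref{cl:loss}, applied to the earlier turns, turn $i$ starts with $|A\cap X|\ge|A|/2-5N|A|/s$.

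Consider one round and one order $<_{ij}$. Each point of $S\cap A$ causes at most $4s+1$ deletions. A point of $S\setminus A$ is unskippable, so it precedes or follows all of $A\cap X$. Together, such points can delete from $A\cap X$ only its first $2s$ and last $2s$ elements. Summing over $j$ and using (\ref{eq:round}), we see that in one round $A\cap X$ loses at most
$$5Ns(|A\cap S|+1)\le55Ns|A|/L$$
points. In at most $k$ rounds, it loses at most $55Nsk|A|/L\le10|A|/s$. By (\ref{eq:s}), at least $|A|/4\ge L/4$ points remain.
\end{proof}

Now every sparse edge contains all colors. The set $Z=Z_1\cup\cdots\cup Z_N$ of colored points satisfies
\begin{equation}\label{eq:Z}
|A\cap Z|\le5N|A|/s\qquad\mbox{for every heavy edge }A.
\end{equation}

{\bf Step 2: the dense edges.} A {\em cluster} is a set of at least $s/4$ points that has the form $(A\cap I_{ij}(q))\setminus Z$, where $i,j\in[N]$, $q\in P$ and $A\in\cH_i$. Equal sets are counted only once.

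We bound the number of clusters that meet a given one. If $a<_{ii}b<_{ii}c$, then by (B), the sets $\{a,c\}$ and $\{b\}$ cannot both be traces of edges of $\cH_i$ on $\{a,b,c\}$. So $\cH_i$ has VC-dimension at most $2$. By the Sauer--Shelah lemma~\cite{Sa,Sh}, it has at most $1+h+\binom h2$ traces on an $h$-element set, and hence at most $9s^2$ traces on a window. A cluster has at most $3s$ points, and each point belongs to $I_{ij}(q)$ for at most $3sN^2$ triples $(i,j,q)$. Thus a cluster meets at most $81N^2s^4$ clusters. By (\ref{eq:s}) and Lemma~\ref{lem:lll}, there is a partition
$$P\setminus Z=Y_1\cup\cdots\cup Y_N$$
such that every $Y_i$ meets every cluster.

\begin{claim}
Every dense edge $A\in\cH_i$ has at least $12k$ points in $Y_i$.
\end{claim}

\begin{proof}
By (\ref{eq:exc}), at least $|A|/2-L/s\ge|A|/4$ points are crowded in $A$. At least $|A|/(4N)$ of them are crowded on account of the same $j$. Each window of $<_{ij}$ meets the windows of at most $4s+1\le5s$ points. So we can greedily select at least $|A|/(20Ns)$ pairwise disjoint windows, each containing at least $s/2$ points of $A$. By (\ref{eq:Z}) and (\ref{eq:s}), at most
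$$20N|A|/s^2\le|A|/(40Ns)$$
of them contain more than $s/4$ points of $A\cap Z$. Each of the others contains a cluster that is a subset of $A$. Therefore $|A\cap Y_i|\ge L/(40Ns)\ge12k$.
\end{proof}

For each $i$, apply Lemma~\ref{lem:hit} $k$ times, with $\ell=6k$, to the dense edges of $\cH_i$ and the still uncolored part of $Y_i$. Each time, give the resulting set the next color. If a dense edge of $\cH_i$ has $h\ge12k$ points in $Y_i$, then one application colors at most $2+h/(3k)\le h/(2k)$ of them. So at least $h/2\ge6k$ always remain, and the lemma is applicable every time. In the end, all dense edges contain all colors. The remaining points are colored arbitrarily.
\end{proof}

\section{Bodies with finitely many pivots -- Proof of Theorem~\ref{thm:upper}'}\label{sec:geom}

Throughout this section, $C$ is a convex body with a pivot set $F$ of size $n=\tau(C)<\infty$. Following~\cite{P86}, we cut the plane into small squares. Inside a square, as in~\cite{DP}, the translates fall into a bounded number of families that behave like half-planes. We will show that these families form an $O(n)$-system, and that neither their number nor the size of the squares has to depend on $C$.

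For a vector $e\ne0$, write $C^e=C+\{\lambda e:\lambda\ge0\}$. In the next two lemmas, coordinates are chosen so that $e$ points vertically upwards, and $x(p)$ denotes the abscissa of $p$. The first lemma is a form of the familiar fact that two translates of the graph of a convex function cross at most once.

\begin{lem}\label{lem:cross}
Let $W$ be an open convex set with $W^e=W$, and let $T$ be a translate of $W$. Suppose that $x(a)<x(b)<x(c)$, that $a,c\in W\setminus T$, and that $b\in\cl T$. Then $b\in W$.
\end{lem}

\begin{proof}
Let $T=W+v$, and suppose first that $x(v)>0$. The open segment between $b-v\in\cl W$ and $c\in W$ lies in $W$. The points $b$ and $c-v$ are symmetric about its midpoint, and their abscissae lie strictly between those of its endpoints. So one of them lies on or above the segment, and belongs to $W$. It is not $c-v$, because $c\notin T$. The case $x(v)<0$ is symmetric, with $a$ in place of $c$.

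If $x(v)=0$, then $v$ is a positive multiple of $e$, because $W\not\subseteq T$. The vertical line through $b$ meets $W$, since it crosses the segment $ac$. On this line, $b$ lies strictly above the point $b-v\in\cl W$. Hence $b\in W$.
\end{proof}

The second lemma is the only place where the pivot set is used. The {\em contact set} of a supporting line is its intersection with $\cl C$. It is either a single point, which we regard as its own endpoint, or a segment, called a {\em side}. A direction is {\em special} if it is the direction of a side that contains a point of $F$. There are at most $2n$ special directions. The {\em special points} of $C$ are the points of $F$ and the endpoints of the contact sets of all supporting lines of special direction. There are at most $9n$ of them. The {\em critical lines} of a translate of $C$ are its two vertical supporting lines and the vertical lines through its (translated) special points.

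\begin{lem}\label{lem:lens}
Let $C_1,C_2$ be translates of $C$. Suppose that $x(a)<x(b)<x(c)$, that $b\in C_1\cap C_2$, and that $a,c\notin C_1^e\cup C_2^{-e}$. Then some critical line of $C_1$ or $C_2$ has its abscissa in $J=[x(a),x(c)]$.
\end{lem}

\begin{proof}
Suppose not. Then $J$ lies in the projections of both $C_1$ and $C_2$ to the $x$-axis. Over $J$, the lower boundary of $C_1$ is the graph of a convex function $\varphi$, and the upper boundary of $C_2$ is the graph of a concave function $\psi$. The difference $\psi-\varphi$ is positive at $x(b)$ and at most $0$ at both ends of $J$. So it attains its maximum at an interior point $x_0$ of $J$. There the one-sided derivatives satisfy $\varphi'_-\le\psi'_-$ and $\psi'_+\le\varphi'_+$, which means that the intervals $[\varphi'_-,\varphi'_+]$ and $[\psi'_+,\psi'_-]$ intersect. In other words, a lower supporting line of $C_1$ and an upper supporting line of $C_2$, both touching over $x_0$, are parallel.

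These lines correspond to two parallel supporting lines of $C$. Hence one of them passes through a translated point of $F$. This point does not lie over $J$, so the contact set containing it is a side, and the common direction of the two lines is special. Thus the endpoints of both contact sets are special points, and none of them lies over $J$. Each contact set has a point over $x_0$, so each must extend over the whole of $J$. But then $\psi-\varphi$ is constant on $J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}']
The statement is invariant under affine maps. By John's theorem~\cite{J}, we may assume that $C$ contains the open disk of radius $1$ about the origin and is contained in the concentric disk of radius $2$. If $\nu$ is an outer unit normal at a boundary point $p$, then $\langle p,\nu\rangle\ge1$ and $|p|\le2$, so the angle between $p$ and $\nu$ is at most $60^\circ$.

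\smallskip
{\bf Step 1: arcs and directions.} Divide the plane into $N=36$ closed sectors of angle $10^\circ$ with apex at the origin. Let $\Sigma_i$ be the open sector of angle $30^\circ$ obtained by widening the $i$th sector by $10^\circ$ on both sides. Let $\beta_i=\Sigma_i\cap\partial C$, and let $\Gamma_i$ be the set of outer unit normals at the points of $\beta_i$. Then $\Gamma_i$ lies in an arc of at most $150^\circ$, and
\begin{equation}\label{eq:acute}
\langle p,\nu\rangle>0\qquad\mbox{for all }p\in\beta_i,\ \nu\in\Gamma_i.
\end{equation}

Let $U_i$ be the interior of the intersection of all supporting half-planes of $C$ with outer normal in $\Gamma_i$. A vector $e\ne0$ is {\em inward for $i$} if $\langle e,\nu\rangle\le0$ for all $\nu\in\Gamma_i$. In this case, $U_i^e=U_i$ and $C\subseteq C^e\subseteq U_i$. Every point of $\Sigma_i\setminus C$ has the form $\lambda p$ with $p\in\beta_i$ and $\lambda\ge1$, so it does not belong to $U_i$. Hence
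\begin{equation}\label{eq:local}
C\cap\Sigma_i=C^e\cap\Sigma_i=U_i\cap\Sigma_i\qquad\mbox{whenever $e$ is inward for $i$}.
\end{equation}

Call $i,j$ {\em aligned} if $\beta_i$ and $\beta_j$ have a common point $p$. By (\ref{eq:acute}), the vector $e_{ij}=-p$ is then inward for both $i$ and $j$.

Otherwise, call $i,j$ {\em opposite}. The outer normal turns monotonically along the boundary. So in this case, the polar angles of $\Gamma_i$ and $\Gamma_j$ lie in intervals $[\alpha,\alpha']$ and $[\gamma,\gamma']$ of length less than $\pi$, with $\alpha'\le\gamma$ and $\gamma'\le\alpha+2\pi$. For $\theta=\max(\alpha',\gamma'-\pi)$, the first interval lies in $[\theta-\pi,\theta]$ and the second in $[\theta,\theta+\pi]$. Thus there is a vector $e_{ij}$ that is inward for $i$, while $-e_{ij}$ is inward for $j$.

We fix one such direction $\pm e_{ij}$ for every unordered pair.

\smallskip
{\bf Step 2: reduction to a small square.} We may assume that the points of $P$ are distinct, that no two lie on a line parallel to some $e_{ij}$, and that none lies on a line of the square grid of mesh $1/10$. To see this, represent each of the finitely many traces of translates of $C$ on $P$ by one translate $C+z$. For $\lambda<1$ close to $1$, the sets $\lambda C+z$ have the same traces, and no point of $P$ lies on their boundaries. These traces survive any small perturbation of $P$. Scaling by $1/\lambda$ turns the sets back into translates of $C$.

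A translate of $C$ meets at most $41^2$ open squares of the grid. It is therefore enough to color the points in each square separately, at the cost of a factor $41^2$ in the constant. From now on, $P$ lies in the interior of a closed square $R$ of side $1/10$.

Let $\cH_i$ consist of the sets $P\cap(C-z)$ for which $R+z$ contains a point of $\partial C$ lying in the $i$th sector. For each edge, fix one such $z$. Every nonempty trace of a translate of $C$ on $P$ belongs to some $\cH_i$, since a translate containing $R$ can be moved, without changing its trace, until its boundary touches $R$. The diameter of $R$ is $\sqrt2/10<\sin10^\circ$, and boundary points of $C$ are at distance at least $1$ from the origin. Hence $R+z\subset\Sigma_i$. By (\ref{eq:local}), the edge can be written as
\begin{equation}\label{eq:edge}
P\cap(C-z)=P\cap(C^e-z)=P\cap(U_i-z)
\end{equation}
for any $e$ that is inward for $i$. Let $<_{ij}$ be the left-to-right order of $P$ when $e_{ij}$ is vertical.

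\smallskip
{\bf Step 3: the conditions of Definition~\ref{def:system}.} To prove (A), let $A=P\cap(U_i-z)\in\cH_i$ meet $X\subseteq P$. Pick $p\in\beta_i$, and put $T_\lambda=U_i-z-\lambda p$ for $\lambda\ge0$. By (\ref{eq:acute}), these open sets decrease as $\lambda$ grows, and eventually miss $X$. Let $T$ be the first one that misses $X$. As $X$ is finite, some point $b\in X$ belongs to all earlier ones, so $b\in A\cap\cl T$. Suppose that an edge of $\cH_i$ has points of $X$ on both sides of $b$ in the order $<_{ij}$. These points are not in $T$. The edge is the trace of a translate $W$ of $U_i$, and one of $\pm e_{ij}$ is inward for $i$. Lemma~\ref{lem:cross} gives $b\in W$. Thus $b$ is $i$-unskippable in $X$.

If $i,j$ are aligned and $e=e_{ij}$, then by (\ref{eq:edge}), all edges of $\cH_i$ and $\cH_j$ are traces of translates of the same open convex set $C^e$. So (B) also follows from Lemma~\ref{lem:cross}.

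Finally, we define the marks of an edge $P\cap(C-z)\in\cH_i$. For every $j$ opposite to $i$, regard $e_{ij}$ as vertical, and take the at most $9n+2$ critical lines of $C-z$. For each of them, mark the last point of $P$ that lies on it or to its left, if there is one. If the abscissa of the line lies in $[x(a),x(c)]$ for some $a,c\in P$, then this mark lies in the interval $[a,c]$ of $<_{ij}$. Hence (C) follows from (\ref{eq:edge}) and Lemma~\ref{lem:lens}.

We have shown that $\cH_1,\ldots,\cH_{36}$ form an $r$-system with $r=36(9n+2)\le396n$. Theorem~\ref{thm:system} now gives Theorem~\ref{thm:upper}' with $c=41^2\cdot396\cdot K(36)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:upper} and~\ref{thm:main}.

\section{Open problems and concluding remarks}\label{sec:open}

Theorem~\ref{thm:upper}', and with it the assertion of Theorem~\ref{thm:upper} about finite families, also holds for the closure of $C$. Indeed, every trace of a translate of $\cl C$ on a finite set is a trace of a translate of $\lambda C$, for a fixed $\lambda>1$ close to $1$.

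The constant $c$ given by our proof is very large. It would be interesting to have reasonable bounds for the semidisk and for quadrilaterals.

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the order of the {\em largest} value of $m_k(C)$ among bodies with $\tau(C)\le n$. They do not give a lower bound for each individual body.

\begin{problem}
Is there a sequence of convex bodies along which $\tau(C)$ tends to infinity, while $m_2(C)$ remains bounded? What is the order of magnitude of $m_2$ for the regular $n$-gon?
\end{problem}

In dimension three and higher, P\'alv\"olgyi~\cite{P10} showed that no polytope is cover-decomposable. In the plane, we have seen that polygons are not the only positive examples, which suggests the following question.

\begin{problem}
Is there a bounded open convex set $C\subset\mathbb R^3$ such that every sufficiently thick covering of the space by translates of $C$ splits into two coverings?
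\end{problem}

\begin{thebibliography}{99}

\bibitem{A10} G. Aloupis, J. Cardinal, S. Collette, S. Langerman, D. Orden, and P. Ramos, Decomposition of multiple coverings into more parts, Discrete Comput. Geom. {\bf 44} (2010), 706--723.

\bibitem{survey} G. Dam\'asdi, B. Keszegh, J. Pach, D. P\'alv\"olgyi, and G. T\'oth, Coloring geometric hypergraphs: a survey, arXiv:2512.09509.

\bibitem{DP} G. Dam\'asdi and D. P\'alv\"olgyi, Three-chromatic geometric hypergraphs, J. Eur. Math. Soc. {\bf 28} (2026), 2637--2657. We refer to the version arXiv:2112.01820.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, Problems and results on $3$-chromatic hypergraphs and some related questions, in {\it Infinite and finite sets, Vol. II}, 609--627, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, Amsterdam, 1975.

\bibitem{GV11} M. Gibson and K. Varadarajan, Optimally decomposing coverings with translates of a convex polygon, Discrete Comput. Geom. {\bf 46} (2011), 313--333. See also arXiv:0905.1093.

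\bibitem{J} F. John, Extremum problems with inequalities as subsidiary conditions, in {\it Studies and essays presented to R. Courant on his 60th birthday}, 187--204, Interscience, New York, 1948.

\bibitem{KP} B. Keszegh and D. P\'alv\"olgyi, An abstract approach to polychromatic coloring: shallow hitting sets in ABA-free hypergraphs and pseudohalfplanes, J. Comput. Geom. {\bf 10} (2019), 1--26; arXiv:1410.0258.

\bibitem{P80} J. Pach, Decomposition of multiple packing and covering, {\it Diskrete Geometrie, 2. Kolloq.}, Math. Inst. Univ. Salzburg, 1980, 169--178.

\bibitem{P86} J. Pach, Covering the plane with convex polygons, Discrete Comput. Geom. {\bf 1} (1986), 73--81.

\bibitem{PP} J. Pach and D. P\'alv\"olgyi, Unsplittable coverings in the plane, Adv. Math. {\bf 302} (2016), 433--457. Unless stated otherwise, we refer to the version arXiv:1310.6900.

\bibitem{PhD} D. P\'alv\"olgyi, {\it Decomposition of geometric set systems and graphs}, PhD thesis, EPFL, Lausanne, 2010, arXiv:1009.4641.

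\bibitem{P10} D. P\'alv\"olgyi, Indecomposable coverings with concave polygons, Discrete Comput. Geom. {\bf 44} (2010), 577--588.

\bibitem{PT10} D. P\'alv\"olgyi and G. T\'oth, Convex polygons are cover-decomposable, Discrete Comput. Geom. {\bf 43} (2010), 483--496.

\bibitem{Sa} N. Sauer, On the density of families of sets, J. Combin. Theory Ser. A {\bf 13} (1972), 145--147.

\bibitem{Sh} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, Pacific J. Math. {\bf 41} (1972), 247--261.

\bibitem{SY} S. Smorodinsky and Y. Yuditsky, Polychromatic coloring for half-planes, J. Combin. Theory Ser. A {\bf 119} (2012), 146--154.

\bibitem{TT07} G. Tardos and G. T\'oth, Multiple coverings of the plane with triangles, Discrete Comput. Geom. {\bf 38} (2007), 443--450.

\end{thebibliography}
\end{document}
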